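\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[KdV solitons on the half-line]{An elementary proof of the stability of KdV solitons on the half-line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Cavalcante and Mu\~noz that KdV solitons are
stable in the energy space on the right half-line, under the homogeneous Dirichlet
condition. Completing two squares shows that, for any function whose mass does not
exceed that of a soliton, the excess energy controls the squared $H^1$ distance to the
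translates of that soliton. Since the boundary can only remove mass and energy,
stability follows, with an error linear in the size of the perturbation. No spectral
theory, compactness, modulation or bootstrap argument is used, and the only result
quoted is the well-posedness of the problem.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}
For each speed $c>0$, the Korteweg--de Vries (KdV) equation on the real line has the
soliton solution $Q_c(x-ct)$, where
\begin{equation}\label{soliton}
Q_c(x)=\frac{3c}{2}\sech^2\Big(\frac{\sqrt c\,x}{2}\Big),
\qquad Q_c''-cQ_c+Q_c^2=0 .
\end{equation}
This paper concerns real-valued solutions of the initial boundary value problem (IBVP)
on $\R^+=(0,+\infty)$,
\begin{equation}\label{IBVP}
\begin{cases}
\partial_tu+\partial_x(\partial_x^2u+u^2)=0, & x>0,\ t>0,\\
u(x,0)=u_0(x), & x>0,\\
u(0,t)=0, & t>0.
\end{cases}
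\end{equation}
A soliton violates the boundary condition, but only slightly if it is far from the
origin. The question is whether a solution of \eqref{IBVP} that starts near such a
soliton keeps its shape and speed for all positive times.

\subsection{Earlier work}
The existence theory for \eqref{IBVP} was developed by Bona and Winther \cite{BW},
Bona, Sun and Zhang \cite{BSZ}, Colliander and Kenig \cite{CK}, Faminskii \cite{Fa} and
Holmer \cite{Ho}, among others. On the whole line, soliton stability is due to Benjamin
\cite{Be} and Bona \cite{Bo}. It is usually proved either from the spectrum of the
linearized operator, as in Weinstein \cite{We}, or by concentration-compactness, as in
Cazenave and Lions \cite{CL}. The second method by itself gives no rate.

Cavalcante and Mu\~noz \cite{CM} answered the question above in the affirmative. They
use the decay of mass and energy, and extend the solution by zero to the whole line.
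Then, in the manner of Martel, Merle and Tsai \cite{MMT}, they modulate the soliton
with the implicit function theorem, estimate the boundary errors in the expansions of
mass and energy, invoke the spectral coercivity of $-\partial_x^2+c-2Q_c$, and close a
bootstrap. Later work on the half-line treats asymptotic stability \cite{CM2} and mKdV
breathers \cite{ACC}.

\subsection{Main results}
Our purpose is a simpler proof of the following statement.

\begin{thm}[Right half-line]\label{main}
Let $c>0$. There are $\al_0,C_0>0$, depending only on $c$, with the following property.
Let $0<\al<\al_0$ and $L\ge0$, and let $u_0\in H^1(\R^+)$ satisfy
\begin{equation}\label{data}
u_0(0)=0,\qquad \|u_0-Q_c(\cdot-L)\|_{H^1(\R^+)}<\al .
\end{equation}
Let $u$ be the solution of \eqref{IBVP} given by Theorem \ref{well}. Then there is
$\rho\in C^1([0,+\infty))$, with $\rho(0)=0$, such that
\begin{equation}\label{conclusion}
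\sup_{t\ge0}\|u(t)-Q_c(\cdot-\rho(t)-L)\|_{H^1(\R^+)}<C_0\al,
\qquad \sup_{t\ge0}|\rho'(t)-c|<C_0\al .
\end{equation}
\end{thm}

This contains \cite[Theorem 1.1]{CM}, where $L$ is assumed large and the first bound is
$C_0(\al+e^{-\sqrt cL})$. The two formulations differ only in appearance, since
\eqref{data} forces $Q_c(L)<\al$. The symmetry $u(x,t)\mapsto u(-x,-t)$ turns Theorem
\ref{main} into the result of \cite{CM} for the left half-line and negative times.

The proof rests on one inequality, Proposition \ref{key}, which involves neither time
nor the boundary. It holds for \emph{every} $H^1(\R)$ function with mass at most that
of the soliton. Thus no lower bound on the mass of $u(t)$ is needed, and we do not have
to know beforehand that $u(t)$ is near a soliton. The inequality locates the soliton at
each time separately. One test function then gives its speed, and $\rho$ is obtained by
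interpolation.

\begin{rem}[On the origin of the ideas]
The theorem, the monotonicity in Lemma \ref{decay} and the extension by zero are taken
from \cite{CM}. Comparison with the soliton of equal mass is classical \cite{Be,Bo}.
The minimizing property of $Q_c$ is a form of Sz.-Nagy's sharp Gagliardo--Nirenberg
inequality \cite{Na}. Quadratic remainders for such inequalities are also known, by
compactness and spectral analysis; see Carlen, Frank and Lieb \cite{CFL}. So it is the
proof of Proposition \ref{key}, rather than its statement, that is offered as new.

That proof completes squares in the spirit of Bogomolny \cite{Bog}, after a monotone
transport of the density $v^2$. Transport proofs of sharp Gagliardo--Nirenberg
inequalities are due to Cordero-Erausquin, Nazaret and Villani \cite{CNV}. The closest
to ours is the one-dimensional argument of Dolbeault, Esteban, Laptev and Loss
\cite[Section 2]{DELL}, which yields the sharp constant. What we add is the exact
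identity \eqref{identity}, which allows for missing mass, and the passage from it to
the $H^1$ distance through first order linear equations.
\end{rem}

\subsection{Organization of this paper}
Section \ref{S2} fixes notation and states the well-posedness theorem. Section \ref{S3}
shows that mass and energy do not increase. In Section \ref{S4} we pass to the whole
line, in Section \ref{S5} we prove the key inequality, and in Section \ref{S6} we
construct $\rho$. An elementary ODE bound is checked in Appendix \ref{App}.

\section{Preliminaries}\label{S2}

\subsection{Notation}
On an interval we use the norm $\|f\|_{H^1}^2=\|f\|_{L^2}^2+\|f'\|_{L^2}^2$. On $\R^+$
it is equivalent to the restriction norm used in \cite{CM}. On the line and on a
half-line, $\|f\|_{L^\infty}\le\|f\|_{H^1}$. The mass and the energy are
\[
M[f]=\frac12\int f^2,\qquad E[f]=\int\Big(\frac12 f'^2-\frac13f^3\Big),
\]
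the integrals being taken over the domain of $f$. Both are continuous on $H^1$. We
write $A\lesssim B$ or $A=O(B)$ when $|A|\le CB$ for an absolute constant $C$.

Set $Q=Q_1$, $T(x)=\tanh(x/2)$ and $P(s)=\frac32(1-s^2)$. Then
\begin{equation}\label{QT}
Q=P(T),\qquad T'=\tfrac13Q,\qquad Q'=-TQ .
\end{equation}
Since $\int_{-1}^1P=2$ and $\int_{-1}^1P^2=\frac{12}5$, the substitution $s=T(x)$ gives
\begin{equation}\label{values}
M[Q]=3,\qquad
2E[Q]=\int_{-1}^1(3P-4P^2)=-\frac{18}5=-\int_{-1}^1(3P-P^2).
\end{equation}
The dilation $f\mapsto\gamma f(\sqrt\gamma\,\cdot)$ sends $Q$ to $Q_\gamma$. It
multiplies $M$ by $\gamma^{3/2}$ and $E$ by $\gamma^{5/2}$.

\subsection{Existence and continuity}
We use the cases $s=1$ and $s=4$, with zero boundary data, of Faminskii's global
well-posedness theorem in $H^s(\R^+)$. It is the result that defines the solution in
\cite{CM}.

\begin{thm}[Faminskii \cite{Fa}]\label{well}
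For $u_0\in H^1(\R^+)$ with $u_0(0)=0$, problem \eqref{IBVP} has a distributional
solution $u\in C([0,+\infty);H^1(\R^+))$, unique in the class specified in \cite{Fa}.
For each $t_0>0$, the map $u_0\mapsto u$ is continuous from the $H^1$ norm to
$C([0,t_0];H^1(\R^+))$. If $u_0\in C_c^\infty(\R^+)$, then
$u\in C([0,t_0];H^4(\R^+))\cap C^1([0,t_0];H^1(\R^+))$.
\end{thm}

\subsection{A linear estimate}
The following consequence of the integrating factor formula will be applied twice. See
Appendix \ref{App} for the proof.

\begin{lem}\label{ode}
Let $k$ be continuous, with $k\ge T/2$ on $\R^+$ and $k\le T/2$ on $\R^-$. If
$f\in H^1_{\rm loc}(\R)$ and $f'+kf=g$, then
\[
\|f\|_{L^p(\R)}\lesssim|f(0)|+\|g\|_{L^p(\R)},\qquad p\in\{2,\infty\}.
\]
\end{lem}

\section{Mass and energy estimates}\label{S3}

\begin{lem}\label{decay}
The solution in Theorem \ref{well} satisfies $M[u(t)]\le M[u_0]$ and
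$E[u(t)]\le E[u_0]$ for all $t\ge0$.
\end{lem}

\begin{proof}
Since $C_c^\infty(\R^+)$ is dense in $\{f\in H^1(\R^+):f(0)=0\}$, Theorem \ref{well}
allows us to assume $u_0\in C_c^\infty(\R^+)$. Put $h=u_{xx}+u^2$, so that $u_t=-h_x$.
Both $u$ and $u_t$ vanish at $x=0$. Integration by parts therefore gives
\begin{align*}
\frac d{dt}M[u]&=\int_0^{\infty}u_xh\,dx=-\frac12u_x(0,t)^2\le0,\\
\frac d{dt}E[u]&=-\int_0^{\infty}hu_t\,dx=\int_0^\infty hh_x\,dx
=-\frac12h(0,t)^2\le0.\qedhere
\end{align*}
\end{proof}

\section{Start of proof of Theorem \ref{main}: passing to the whole line}\label{S4}

The scaling $u\mapsto c^{-1}u(c^{-1/2}x,c^{-3/2}t)$ preserves \eqref{IBVP} and changes
$H^1$ norms by factors depending only on $c$. So we take $c=1$. The absolute constant
$\al_0$ will be decreased finitely many times.

Let $\hat u(t)\in H^1(\R)$ be the extension of $u(t)$ by zero. It has the same mass and
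energy as $u(t)$. Evaluating \eqref{data} at $x=0$ gives $Q(L)<\al$. As
$|Q'|\le Q$ and $\frac32e^{-|x|}\le Q(x)\le6e^{-|x|}$, it follows that
$\|Q(\cdot-L)\|_{H^1(\R^-)}\lesssim e^{-L}\lesssim\al$. Hence
\begin{equation}\label{initial}
\|\hat u(0)-Q(\cdot-L)\|_{H^1(\R)}\lesssim\al .
\end{equation}

Define $\gamma$ by $M[Q_\gamma]=3\gamma^{3/2}=M[u_0]$. By \eqref{initial} we have
$|\gamma-1|\lesssim\al$, so $\gamma\in[\frac12,2]$ and
\begin{equation}\label{gamma}
\|Q_\gamma-Q\|_{H^1(\R)}\lesssim\al .
\end{equation}
Thus $w:=\hat u(\cdot+L,0)-Q_\gamma$ is $O(\al)$ in $H^1(\R)$. Expand $E+\gamma M$ at
$Q_\gamma$. The linear term vanishes by \eqref{soliton} and the masses are equal, so
\[
E[u_0]-E[Q_\gamma]
=\int_\R\Big(\frac12w'^2+\frac\gamma2w^2-Q_\gamma w^2-\frac13w^3\Big)=O(\al^2).
\]
Lemma \ref{decay} now gives, for all $t\ge0$,
\begin{equation}\label{trapped}
M[\hat u(t)]\le M[Q_\gamma],\qquad E[\hat u(t)]\le E[Q_\gamma]+C\al^2 .
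\end{equation}

\section{Coercivity of the energy below the soliton mass}\label{S5}

\begin{prop}\label{key}
There is an absolute constant $K$ such that, for $\gamma\in[\frac12,2]$ and every
$v\in H^1(\R)$ with $M[v]\le M[Q_\gamma]$,
\[
\inf_{a\in\R}\|v-Q_\gamma(\cdot-a)\|_{H^1(\R)}^2\le K\big(E[v]-E[Q_\gamma]\big).
\]
\end{prop}

\begin{proof}
By dilation we may take $\gamma=1$. Both sides are continuous in $v$, so we may also
assume $0<M[v]<3$. Put $\mu=3-M[v]$.

\medskip
\noindent\emph{Step 1: two squares.}
The soliton satisfies $3P(T)T'=Q^2$. We imitate this relation, defining
$\tau:\R\to(-1,1)$ by
\[
3\int_{-1}^{\tau(x)}P(s)\,ds=\mu+\int_{-\infty}^xv^2 .
\]
The right side runs from $\mu$ to $6-\mu$. So $\tau$ is $C^1$ and nondecreasing, with
limits $\pm\theta$ at $\pm\infty$, where $\theta\in(0,1)$ is given by
$3\int_\theta^1P=\mu$. Translate $v$ so that $\tau(0)=0$, and set
\[
q=P(\tau),\qquad r=v'+\tau v .
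\]
Then $q\ge P(\theta)>0$, $3q\tau'=v^2$ and $\tau^2=1-\frac23q$. Integrating by parts in
the first line,
\begin{align*}
\int_\R r^2&=\int_\R\big(v'^2-\tau'v^2+\tau^2v^2\big)
=\int_\R\Big(v'^2-\frac{v^4}{3q}+v^2-\frac23qv^2\Big),\\
\int_\R\frac{v^2(v-q)^2}{3q}&=\int_\R\Big(\frac{v^4}{3q}-\frac23v^3+\frac13qv^2\Big).
\end{align*}
The sum is $2E[v]+\int_\R(1-\frac q3)v^2$. With $s=\tau(x)$, the last integral equals
$\int_{-\theta}^{\theta}(3P-P^2)$. By \eqref{values} we obtain the identity
\begin{equation}\label{identity}
2\big(E[v]-E[Q]\big)
=\int_\R r^2+\int_\R\frac{v^2(v-q)^2}{3q}+2\int_\theta^1(3-P)P\,ds .
\end{equation}
Since $P\le\frac32$, the last term is at least $\mu$. Write $\delta^2$, with
$\delta>0$, for the left side. Then
\begin{equation}\label{small}
\|r\|_{L^2}\le\delta,\qquad \mu\le\delta^2 .
\end{equation}

\medskip
\noindent\emph{Step 2: $\tau$ is close to $T$.}
We have $(q^2)'=-6q\tau\tau'=-2\tau v^2$, and therefore
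\[
(v^2-q^2)'=2vr .
\]
Let $x\ge0$, so that $0\le\tau(x)<1$. Integration from $x$ to $+\infty$ gives
\[
|v^2-q^2|(x)\le P(\theta)^2+2\delta\Big(\int_x^\infty v^2\Big)^{1/2}.
\]
Here $P(\theta)\le q(x)$, and
\[
P(\theta)^2=6\int_\theta^1sP(s)\,ds\le2\mu\le2\delta^2,\qquad
\int_x^\infty v^2\le3\int_{\tau(x)}^1P\le3q(x)\big(1-\tau(x)\big)\le2q(x)^2 .
\]
The case $x\le0$ is symmetric. Consequently
\begin{equation}\label{pointwise}
|v^2-q^2|\le3\sqrt2\,\delta q\qquad\text{on }\R .
\end{equation}
By \eqref{QT} and $3q\tau'=v^2$, the difference $y=\tau-T$ solves
\[
y'+\frac{\tau+T}2\,y=\frac{v^2-q^2}{3q},\qquad y(0)=0 .
\]
As $x\tau(x)\ge0$, Lemma \ref{ode} applies, and \eqref{pointwise} yields
$\|y\|_{L^\infty}\lesssim\delta$.

\medskip
\noindent\emph{Step 3: $v$ is close to $Q$.}
Choose $\sigma=\pm1$ with $v(0)=\sigma|v(0)|$, and let $z=v-\sigma Q$. Since
$q(0)=Q(0)$, estimate \eqref{pointwise} gives $|z(0)|\lesssim\delta$. Since $Q'+TQ=0$,
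\[
z'+Tz=r-yv .
\]
The right side is $O(\delta)$ in $L^2$, by \eqref{small}, Step 2 and
$\|v\|_{L^2}^2\le6$. Lemma \ref{ode} gives $\|z\|_{L^2}\lesssim\delta$, and then the
equation gives $\|z\|_{H^1}\lesssim\delta$.

If $\sigma=1$ we are done. If $\sigma=-1$, then $\|v+Q\|_{H^1}\lesssim\delta$ and
$E[v]=E[Q]+\delta^2/2$. Because $E$ is continuous at $-Q$ and $E[-Q]>E[Q]$, this forces
$\delta$ to exceed a positive absolute constant. In that case
$\|v-Q\|_{H^1}\le\|v+Q\|_{H^1}+2\|Q\|_{H^1}\lesssim\delta$ as well.
\end{proof}

\section{End of proof of Theorem \ref{main}}\label{S6}

By \eqref{trapped}, Proposition \ref{key} and \eqref{gamma}, for each $t\ge0$ there is
$a(t)\in\R$ with
\begin{equation}\label{orbit}
\|\hat u(t)-Q(\cdot-a(t))\|_{H^1(\R)}\lesssim\al .
\end{equation}
By \eqref{initial} we may take $a(0)=L$. No regularity of $t\mapsto a(t)$ is needed.
For small $\al_0$, estimate \eqref{orbit} gives $\hat u(a(t)-1,t)=Q(1)+O(\al)>0$. As
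$\hat u$ vanishes for $x\le0$, we conclude that $a(t)>1$.

\begin{lem}[Speed of the soliton]\label{speed}
If $0\le t_0\le t_1\le t_0+1$, then $b:=a(t_1)-a(t_0)-(t_1-t_0)$ satisfies
$|b|\lesssim\al$.
\end{lem}

\begin{proof}
Fix once and for all a nonzero function $\psi\ge0$ in $C_c^\infty(0,1)$. Let
$\varphi(x)=\psi(x)$ if $b\le0$, and $\varphi(x)=\psi(-x)$ if $b>0$. For $t\ge t_0$ put
\[
\varphi^t(x)=\varphi\big(x-a(t_0)-(t-t_0)\big),\qquad
F(t)=\int_0^\infty u(x,t)\varphi^t(x)\,dx .
\]
Since $a(t_0)>1$, the function $\varphi^t$ is supported in $\R^+$. So the equation
gives, with no boundary terms,
\[
F'(t)=\int_\R\Big(\hat u\,(\partial_x^3\varphi^t-\partial_x\varphi^t)
+\hat u^2\,\partial_x\varphi^t\Big)dx .
\]
By \eqref{soliton}, this integral vanishes if $\hat u$ is replaced by any translate of
$Q$. Hence \eqref{orbit} implies $|F'(t)|\lesssim\al$, and so
$|F(t_0)-F(t_1)|\lesssim\al$. By \eqref{orbit} again, and since $Q$ is even,
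\[
F(t_0)-F(t_1)=G(|b|)+O(\al),\qquad
G(\beta):=\int_0^1\big(Q(x)-Q(x+\beta)\big)\psi(x)\,dx .
\]
The function $G$ is smooth, with $G(0)=0$ and $G'>0$ on $[0,+\infty)$. Therefore
$\min(|b|,1)\lesssim G(|b|)\lesssim\al$, which proves the lemma for small $\al_0$.
\end{proof}

Finally, let $\chi(s)=3s^2-2s^3$ and $b_n=a(n+1)-a(n)-1$ for $n=0,1,2,\dots$, and define
\[
\rho(t)=a(n)-L+(t-n)+b_n\,\chi(t-n),\qquad n\le t\le n+1 .
\]
We have $\chi(0)=0$, $\chi(1)=1$ and $\chi'(0)=\chi'(1)=0$, so $\rho$ is $C^1$, and
$\rho(0)=0$. Lemma \ref{speed} gives, uniformly in $t\ge0$,
\[
|\rho'(t)-1|\lesssim\al,\qquad |\rho(t)+L-a(t)|\lesssim\al .
\]
Since $\|Q(\cdot-\beta)-Q\|_{H^1(\R)}\le|\beta|\,\|Q'\|_{H^1(\R)}$, we may replace
$a(t)$ by $\rho(t)+L$ in \eqref{orbit}. Restricting to $\R^+$ and taking $C_0$ large
enough, we obtain \eqref{conclusion}. Theorem \ref{main} is proved. \qed

\appendix

\section{Proof of Lemma \ref{ode}}\label{App}

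For $0\le s\le x$,
\[
\exp\Big(-\int_s^xk\Big)\le\exp\Big(-\frac12\int_s^xT\Big)
=\frac{\cosh(s/2)}{\cosh(x/2)}\le2e^{-(x-s)/2}.
\]
Insert this bound in
$f(x)=e^{-\int_0^xk}f(0)+\int_0^xe^{-\int_s^xk}g(s)\,ds$, and argue symmetrically for
$x\le0$. This gives
\[
|f(x)|\le2e^{-|x|/2}|f(0)|+2\int_\R e^{-|x-s|/2}|g(s)|\,ds,\qquad x\in\R,
\]
and Young's inequality concludes the proof. \qed

\end{document}
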